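\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[A tree bound for the boundary Sine-Gordon model]{A tree bound for the ultraviolet renormalization of the boundary Sine-Gordon model}
\author{Claude}
\date{Autonomous unpublished manuscript}

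\begin{abstract}
The boundary Sine-Gordon model is a log-correlated Gaussian field $X$ on an interval, reweighted by $\exp(\alpha\int\cos(\beta X))$. Lacoin, Rhodes and Vargas proved that, for all $\beta^2<2$ and all real $\alpha$, the ultraviolet cutoff can be removed once finitely many cumulants are subtracted. We give a short proof of their theorem, with the same hypotheses and the same counterterms. It rests on a pointwise bound for the Ursell functions of the associated log-gas by a sum over trees of integrable powers of the distances. One induction proves this bound at all orders, and the theorem follows by dominated convergence. No stochastic calculus or Wasserstein distance is needed. The same bound gives the convergence of the charge distribution and of the correlation functions of fractional charges.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The log-gas and the boundary Sine-Gordon model}

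Place particles with charges $\lambda_j=\pm1$ at points $x_j$ of a bounded interval. In the log-gas such a configuration has weight
\[
\exp\Big(-\beta^2\sum_{j<k}\lambda_j\lambda_kK(x_j,x_k)\Big),\qquad K(x,y)=-\ln|x-y|+O(1).
\]
If $K$ is the covariance of a Gaussian field $X$, the grand canonical partition function at activity $\alpha/2$ is formally $\E[e^{\alpha M}]$, where $M$ is the integral of the Wick-ordered cosine of $\beta X$. The law of $X$ reweighted by $e^{\alpha M}$ is the boundary, or one-dimensional, Sine-Gordon model. Both objects are defined through a cutoff at short distances, and the problem is to remove it.

\subsection{Collapsing clusters and counterterms}

Put $b=\beta^2/2$. A cluster of $n$ particles with total charge $q$ and mutual distances of order $r$ has weight of order $r^{-b(n-q^2)}$ and occupies a volume of order $r^{n-1}$. For $b<1$ one therefore expects divergences only from neutral clusters with $b\ge1-1/n$. Each such $n$ calls for one counterterm, the $n$-th cumulant of $M$. The difficulty is that a cluster may contain much smaller neutral clusters, whose weights are not integrable and must be compensated by cancellations.

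In dimension two, the analogous picture has been developed since \cite{Fr}, notably by renormalization group methods \cite{BGN,NRS,DH}. In dimension one, Lacoin, Rhodes and Vargas \cite{LRV} established it for all $\beta^2<2$, all real $\alpha$ and a general class of covariances. They write the cumulants as brackets of a hierarchy of martingales. They then bound the kernels of these brackets in integral norms, using an Onsager-type inequality that involves the Wasserstein distance between the positive and the negative charges. Bonnefont, Rajam\"aki and Vargas \cite{BRV} have extended this method to dimension two.

Another line of work starts from the differential equation of Brydges and Kennedy \cite{BK} for the coefficients of the Mayer expansion. In \cite{BK,BB,BW}, which cover part of the subcritical range in dimension two, the first coefficients are estimated separately and the others recursively. Vihko \cite{Vi} carries this scheme to the massless model in any dimension, subtracting finitely many neutral terms. Gubinelli and Meyer \cite{GM} combine a truncated expansion with a forward-backward stochastic differential equation, and remark that their argument covers the whole subcritical range in dimension one. Meyer \cite{Me} analyses the two-dimensional expansion order by order. These papers work with specific covariances. The closest predecessors of the present paper are \cite{LRV} and \cite{BK,BW,Vi}.

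We reprove the results of \cite{LRV} by showing that the power counting above holds \emph{pointwise} for the connected part of the weight, known as the Ursell function. For any $\gamma\in(b,1)$, the Ursell function of $n$ particles is at most
\begin{equation}\label{eq:intro}
C^n\sum_{T\text{ tree}}\ \prod_{\{j,k\}\in T}|x_j-x_k|^{-\gamma}
\end{equation}
in absolute value, with one more factor $(\text{diameter})^{-b}$ if the whole configuration is neutral. Neutral subclusters do not appear in this bound, and its integrability can be read off edge by edge.

The frame of the argument is borrowed. The differential equation, and its use to obtain tree bounds, are from \cite{BK}. We stop the expansion at a scale depending on $\alpha$ and control the subtracted terms by a norm of the remaining field, as in \cite{BW,Vi}. The two mechanisms behind the estimate are that a small neutral cluster interacts weakly and that a charged cluster costs energy. They are those of \cite{LRV} and of the renormalization group literature; see also \cite{KM} for the role of the energy gain, and \cite{GM,Me} for weights that measure the size of a cluster. Our contribution is the bound \eqref{eq:intro}, in the scale-dependent form of Proposition \ref{prop:tree}, for which a single elementary induction closes. We have not seen it elsewhere.

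\section{Setup and results}

\subsection{Notation and assumptions}

The setting is that of \cite{LRV}. Let $I\subset\R$ be a bounded interval and $\mu$ a positive measure on $I$ with bounded density. Let $(Q_u)_{u\ge0}$ be a measurable family of symmetric positive semidefinite kernels on $I$, and set
\[
K_{s,t}=\int_s^tQ_u\,\dd u,\qquad K_t=K_{0,t}.
\]

\begin{assumption}\label{ass}
Each $Q_u$ is $C^2$, and there is a constant $C_0$ such that, for all $x,y\in I$ and $u\ge0$,
\begin{gather}
|Q_u(x,y)|+e^{-u}|\partial_xQ_u(x,y)|+e^{-2u}|\partial_x\partial_yQ_u(x,y)|\le C_0(1+e^u|x-y|)^{-2},\label{A1}\\
\big|K_u(x,y)+\ln(|x-y|\vee e^{-u})\big|\le C_0.\label{A2}
\end{gather}
\end{assumption}

Let $(X_t(x))_{t\ge0,\,x\in I}$ be the continuous centered Gaussian field with covariance $\E[X_s(x)X_t(y)]=K_{s\wedge t}(x,y)$. We realize it as the coordinate process on $\Omega=C(\R_+\times I)$, with law $\bbP$. We write $\cF_s=\sigma(X_u,\,u\le s)$ and $\cF_\infty=\sigma(X_u,\,u\ge0)$.

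The sign of $\beta$ is irrelevant and the case $\beta=0$ is trivial, so throughout
\[
\beta>0,\qquad b:=\beta^2/2<1.
\]
For a bounded measurable $\theta:I\to\mathbb C$, define the bounded random variables
\[
M^\theta_t=\int_I\cos\big(\beta X_t(x)+\theta(x)\big)e^{bK_t(x,x)}\mu(\dd x),\qquad M_t=M_t^0 .
\]
Let $\cC_n(t)$ be the $n$-th cumulant of $M_t$, and let $N$ be the smallest positive even integer with $b<1-1/N$. The renormalized partition function is
\begin{equation}\label{eq:Z}
\bar\cZ_t(f)=\E\big[fe^{\alpha M_t}\big]\exp\Big(-\sum_{\substack{2\le n<N\\ n\text{ even}}}\frac{\alpha^n}{n!}\cC_n(t)\Big).
\end{equation}
This is the quantity denoted by $\bar\cZ_{\alpha/2,\beta,t}(f)$ in \cite{LRV}.

A \emph{configuration} is a finite family $\xi=(x_j,\lambda_j)_j$ of distinct points of $I$ with charges $\lambda_j=\pm1$. It is \emph{neutral} if $\sum_j\lambda_j=0$ and \emph{charged} otherwise. The set $\Xi_n$ of configurations indexed by $\{1,\dots,n\}$ carries the product $\dd\xi$ of $n$ copies of $\mu\otimes\frac12(\delta_{-1}+\delta_1)$. Functions $h$ and kernels $Q$ act on configurations by
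\[
h(\xi)=\sum_j\lambda_jh(x_j),\qquad Q(\xi,\xi')=\sum_{j,k}\lambda_j\lambda'_kQ(x_j,x'_k).
\]

\subsection{Renormalization of the field and of the gas}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.4]{LRV}}]\label{th:main}
Let $\beta^2<2$ and $\alpha\in\R$. For every $t_0<\infty$ and every bounded $\cF_{t_0}$-measurable $f$, the limit $\cZ(f)=\lim_{t\to\infty}\bar\cZ_t(f)$ exists and is finite, and $\cZ(1)>0$. There is a unique probability measure on $\cF_\infty$ that gives each such $f$ the expectation $\cZ(f)/\cZ(1)$. Under this measure $(t,x)\mapsto X_t(x)$ is continuous.
\end{theorem}

\begin{remark}
The existence of $\cZ(f)$ does not depend on how $X$ is realized. The extension to $\cF_\infty$ is a statement about the law of the path, which may be singular with respect to $\bbP$. This is why we work on the canonical space.
\end{remark}

Next put $\Psi_t(\theta)=\E[e^{\alpha M_t^\theta}]/\E[e^{\alpha M_t}]$. Expanding the exponential gives
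\begin{equation}\label{eq:gas}
\E\big[e^{\alpha M_t^\theta}\big]=\sum_{n\ge0}\frac{\alpha^n}{n!}\int_{\Xi_n}e^{\bi\theta(\xi)}e^{-\beta^2\sum_{j<k}\lambda_j\lambda_kK_t(x_j,x_k)}\,\dd\xi .
\end{equation}
For $\alpha>0$, $\Psi_t$ is thus the characteristic functional of the charge distribution $\nu=\sum_j\lambda_j\delta_{x_j}$ of the gas with potential $K_t$ and activity $\alpha/2$. The next result contains \cite[Theorem 2.7]{LRV}, where the H\"older exponent is $1/2$.

\begin{theorem}\label{th:charge}
Let $\beta^2<2$ and $\alpha\in\R$. If $\theta$ is real and H\"older continuous with exponent $\beta^2/4$, then $\Psi(\theta)=\lim_{t\to\infty}\Psi_t(\theta)$ exists. The map $\Psi$ is continuous for the corresponding H\"older norm. For $\alpha>0$, $\nu$ converges in law as a tempered distribution.
\end{theorem}

\subsection{Fractional charges}

Given distinct points $z_1,\dots,z_m\in I$ and $\eta\in\R^m$, set
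\begin{equation}\label{eq:thetat}
\theta_t(x)=\bi\beta^2\sum_{l=1}^m\eta_lK_t(x,z_l).
\end{equation}
By \eqref{eq:gas}, $\Psi_t(\theta_t)$ is the ratio of the partition functions of the gas with and without external charges $\eta_l$ at the points $z_l$.

\begin{theorem}[{\cite[Theorem 2.8]{LRV}}]\label{th:corr}
If $\alpha\in\R$ and $(1+2\max_l|\eta_l|)\beta^2<2$, then $\Psi_t(\theta_t)$ converges as $t\to\infty$, and the limit is continuous in $(z,\eta)$.
\end{theorem}

\subsection{Organization of the paper}

Section \ref{sec:cum} proves two classical identities for the Ursell functions. Section \ref{sec:tree} proves the tree bound, and Section \ref{sec:main} deduces Theorem \ref{th:main} from it. For that theorem the reader may take $\theta=0$ everywhere and stop there. The outside results it uses are Cayley's formula, Fernique's theorem, and Kolmogorov's continuity and extension theorems. Sections \ref{sec:charge} and \ref{sec:corr} obtain Theorems \ref{th:charge} and \ref{th:corr} from the same bound, with no further induction.

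\section{Conditional cumulants and Ursell functions}\label{sec:cum}

For $\xi\in\Xi_n$ and $0\le s\le t$, we define the Ursell function, with the Wick factors at scale $s$ included, by
\begin{equation}\label{eq:ursell}
\varphi_{s,t}(\xi)=e^{b\sum_jK_s(x_j,x_j)}\sum_{G}\prod_{\{j,k\}\in G}f_{jk},\qquad f_{jk}=e^{-\beta^2\lambda_j\lambda_kK_{s,t}(x_j,x_k)}-1 .
\end{equation}
The sum runs over the connected graphs on $\{1,\dots,n\}$, and equals $1$ when $n=1$. By \eqref{A1}, $K_{s,t}(x,y)$ converges as $t\to\infty$ when $x\ne y$. Hence
\begin{equation}\label{eq:pointwise}
\lim_{t\to\infty}\varphi_{s,t}(\xi)\quad\text{exists for all $s$ and $\xi$.}
\end{equation}

\begin{lemma}[Mayer expansion]\label{lem:mayer}
The $n$-th cumulant of $M_t^\theta$ given $\cF_s$ is
\[
V_n=\int_{\Xi_n}\varphi_{s,t}(\xi)\cos\big(\beta X_s(\xi)+\theta(\xi)\big)\,\dd\xi .
\]
In particular $\cC_n(t)=\int_{\Xi_n}\varphi_{0,t}\,\dd\xi$. Moreover
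\begin{equation}\label{eq:mayer}
\E\big[e^{\alpha M_t^\theta}\,\big|\,\cF_s\big]=\exp\Big(\sum_{n\ge1}\frac{\alpha^n}{n!}V_n\Big)
\end{equation}
for every $\alpha$ in the open disc of convergence of the series.
\end{lemma}

\begin{proof}
The field $X_t-X_s$ is independent of $\cF_s$ and has covariance $K_{s,t}$, so
\[
\E\big[(M_t^\theta)^n\,\big|\,\cF_s\big]=\int_{\Xi_n}e^{\bi\beta X_s(\xi)+\bi\theta(\xi)}\,e^{b\sum_jK_s(x_j,x_j)}\prod_{j<k}(1+f_{jk})\,\dd\xi .
\]
Expand the product as a sum over graphs, and sort the graphs by their connected components. The integral factorizes over the components. Since $\varphi_{s,t}$ is unchanged when all charges are reversed, a component with vertex set $S$ contributes $V_{|S|}$. The moment therefore equals $\sum_\pi\prod_{S\in\pi}V_{|S|}$, summed over the partitions $\pi$ of $\{1,\dots,n\}$. This relation characterizes the cumulants.

As $M_t^\theta$ is bounded, the left side of \eqref{eq:mayer} is entire in $\alpha$ and \eqref{eq:mayer} holds near $0$. The identity theorem extends it to the disc.
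\end{proof}

Let $\xi_S$ be the restriction of $\xi$ to a set $S$ of indices, and define
\begin{equation}\label{eq:B}
B_{u,t}(\xi)=-\beta^2\sum_{\{S,S'\}}Q_u(\xi_S,\xi_{S'})\,\varphi_{u,t}(\xi_S)\,\varphi_{u,t}(\xi_{S'}).
\end{equation}
Here $\{S,S'\}$ runs over the unordered partitions of $\{1,\dots,n\}$ into two nonempty sets.

\begin{lemma}[Brydges--Kennedy equation \cite{BK}]\label{lem:flow}
For $0\le s\le v\le t$,
\begin{equation}\label{eq:flow}
\varphi_{s,t}(\xi)=e^{-bK_{s,v}(\xi,\xi)}\varphi_{v,t}(\xi)+\int_s^ve^{-bK_{s,u}(\xi,\xi)}B_{u,t}(\xi)\,\dd u .
\end{equation}
\end{lemma}

\begin{proof}
Let $U=U(\xi)$ be the sum over graphs in $\varphi_{u,t}(\xi)$, and fix $j<k$. Removing the edge $\{j,k\}$, if present, from a connected graph leaves one or two components. Thus
\[
U=(1+f_{jk})U'_{jk}+f_{jk}U''_{jk},
\]
where $U'_{jk}$ is the sum over the connected graphs without that edge, and $U''_{jk}$ is the sum of $U(\xi_S)U(\xi_{S'})$ over the partitions $\{S,S'\}$ that separate $j$ from $k$. Neither involves $f_{jk}$, so $(1+f_{jk})\,\partial U/\partial f_{jk}=U+U''_{jk}$.

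Now $f_{jk}$ is Lipschitz in $u\in[0,t]$, with derivative $\beta^2\lambda_j\lambda_kQ_u(x_j,x_k)(1+f_{jk})$ almost everywhere. Summing over $j<k$ and adding the derivative of the Wick factors gives
\[
\partial_u\varphi_{u,t}(\xi)=bQ_u(\xi,\xi)\varphi_{u,t}(\xi)-B_{u,t}(\xi).
\]
Multiply by $e^{-bK_{s,u}(\xi,\xi)}$ and integrate over $[s,v]$.
\end{proof}

\section{A pointwise bound on the Ursell functions}\label{sec:tree}

\subsection{The tree bound}

Since $b<1-1/N$, we can fix $\gamma$ such that
\begin{equation}\label{eq:gamma}
b<\gamma<1-\frac b{N-1},\qquad\text{and we put }\gep=\gamma-b .
\end{equation}
For $\xi\in\Xi_n$ let
\[
\tau(\xi)=\sum_T\prod_{\{j,k\}\in T}|x_j-x_k|^{-\gamma},
\]
where $T$ runs over the trees on $\{1,\dots,n\}$; thus $\tau=1$ when $n=1$. Let $D(\xi)=\max_{j,k}|x_j-x_k|$ be the diameter, and set
\[
D_s(\xi)=D(\xi)\vee e^{-s},\qquad
\ell_s(\xi)=\begin{cases}D(\xi)&\text{if $\xi$ is neutral,}\\ D_s(\xi)&\text{if $\xi$ is charged.}\end{cases}
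\]

\begin{proposition}\label{prop:tree}
There is a constant $A$ such that, for all $n\ge1$, $\xi\in\Xi_n$ and $0\le s\le t$,
\begin{align}
|\varphi_{s,t}(\xi)|&\le A^{2n-1}e^{-\gep(n-1)s}\,\ell_s(\xi)^{-b}\,\tau(\xi),\label{eq:tree}\\
|B_{s,t}(\xi)|&\le(n-1)A^{2n-1}e^{-\gep(n-1)s}\,D_s(\xi)^{-b}\,\tau(\xi).\label{eq:treeB}
\end{align}
\end{proposition}

The induction needs one inequality for the factor $Q_u$ in \eqref{eq:B} and one for the exponential in \eqref{eq:flow}.

\begin{lemma}\label{lem:two}
There are constants $C_1,C_2\ge1$, independent of the numbers of particles, with the following properties.
\begin{enumerate}
\item If a configuration is split into nonempty parts $\xi$ and $\xi'$, then for $u\ge0$
\begin{equation}\label{eq:merge}
\frac{|Q_u(\xi,\xi')|}{\ell_u(\xi)^b\,\ell_u(\xi')^b}\le\frac{C_1e^{-\gep u}}{D_u(\xi\cup\xi')^b}\sum_{j,k}|x_j-x'_k|^{-\gamma}.
\end{equation}
\item If $\xi\in\Xi_n$ and $0\le s\le u$, then
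\begin{equation}\label{eq:energy}
e^{-bK_{s,u}(\xi,\xi)}D_u(\xi)^{-b}\le C_2\,e^{\gep(n-1)(u-s)/2}\,\ell_s(\xi)^{-b}.
\end{equation}
\end{enumerate}
\end{lemma}

The lemma is proved in Section \ref{sub:lemma} and the proposition in Section \ref{sub:prop}. We first record what the bound gives after integration.

\begin{corollary}\label{cor:int}
The function $\tau$ is integrable on every $\Xi_n$. There is a constant $L$ such that, for $n\ge N$ and $s\ge0$,
\begin{equation}\label{eq:tail}
\int_{\Xi_n}\sup_{t\ge s}|\varphi_{s,t}(\xi)|\,\dd\xi\le n!\,L^ne^{-\gep(n-1)s}.
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:gamma}, there is a constant $C$ such that $\int_I|x-y|^{-p}\mu(\dd y)\le C$ for all $x\in I$ and $0\le p\le\gamma+b/(N-1)$. For such $p$ and any tree $T$, integrating over one leaf at a time gives
\[
\int_{\Xi_n}\prod_{\{j,k\}\in T}|x_j-x_k|^{-p}\,\dd\xi\le C^n .
\]
The choice $p=\gamma$ proves the first claim. For the second, each of the $n-1$ edges of $T$ has length at most $\ell_s(\xi)$, so
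\[
\ell_s(\xi)^{-b}\le\prod_{\{j,k\}\in T}|x_j-x_k|^{-b/(n-1)}.
\]
Insert this in \eqref{eq:tree}, take $p=\gamma+b/(n-1)$, and recall that there are $n^{n-2}\le e^nn!$ trees by Cayley's formula.
\end{proof}

\subsection{Proof of Lemma \ref{lem:two}}\label{sub:lemma}

(1) Write $r_{jk}=|x_j-x'_k|$. We first show that
\begin{equation}\label{eq:dipole}
|Q_u(\xi,\xi')|\le9C_0\,\frac{\ell_u(\xi)}{D_u(\xi)}\,\frac{\ell_u(\xi')}{D_u(\xi')}\sum_{j,k}(1+e^ur_{jk})^{-2}.
\end{equation}
This is the derivative argument of \cite[Section 4.3]{LRV}, with a base point in place of an optimal matching.

The ratio $\ell_u(\xi)/D_u(\xi)$ equals $1$ unless $\xi$ is neutral and $D(\xi)<e^{-u}$. In that case it equals $e^uD(\xi)$, and neutrality lets us replace each $Q_u(x_j,\cdot)$ in the definition of $Q_u(\xi,\xi')$ by
\[
Q_u(x_j,\cdot)-Q_u(x_1,\cdot)=\int_{x_1}^{x_j}\partial_xQ_u(x,\cdot)\,\dd x .
\]
We do the same in the second variable if $\xi'$ is neutral and $D(\xi')<e^{-u}$. By \eqref{A1} and the symmetry of $Q_u$, these replacements produce the factors $e^uD(\xi)$ and $e^uD(\xi')$. In the term of index $(j,k)$, the arguments $x,y$ stay within $e^{-u}$ of $x_j,x'_k$, so $1+e^ur_{jk}\le3(1+e^u|x-y|)$. This proves \eqref{eq:dipole}.

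Both ratios in \eqref{eq:dipole} are at most $1$, and $b<1$, so they may be replaced by their $b$-th powers. Next, a sum of three numbers, each at least $1$, is at most three times their product. Hence for all $j,k$
\[
e^uD_u(\xi\cup\xi')\le e^uD_u(\xi)+e^uD_u(\xi')+(1+e^ur_{jk})\le3e^{2u}D_u(\xi)D_u(\xi')(1+e^ur_{jk}).
\]
The left side of \eqref{eq:merge} is therefore at most
\[
27C_0\,D_u(\xi\cup\xi')^{-b}\,e^{bu}\sum_{j,k}(1+e^ur_{jk})^{b-2}.
\]
Since $2-b>\gamma$, we have $e^{bu}(1+e^ur)^{b-2}\le e^{bu}(e^ur)^{-\gamma}=e^{-\gep u}r^{-\gamma}$, and \eqref{eq:merge} follows.

\medskip

(2) For neutral $\xi$ it suffices to note that $K_{s,u}(\xi,\xi)\ge0$ and $D_u(\xi)\ge\ell_s(\xi)$. Let $\xi$ be charged, and put $h=\ln(D_s(\xi)/D_u(\xi))\in[0,u-s]$. The left side of \eqref{eq:energy} equals $e^{b(h-K_{s,u}(\xi,\xi))}\ell_s(\xi)^{-b}$.

If $h>0$, then $D_s(\xi)=e^{-s}$ and $D(\xi)\le e^{-s-h}$. So \eqref{A2} gives $|K_{s,s+h}(x_j,x_k)-h|\le2C_0$ for all $j,k$, and
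\[
K_{s,u}(\xi,\xi)\ge K_{s,s+h}(\xi,\xi)\ge h\Big(\sum_j\lambda_j\Big)^2-2C_0n^2\ge h-2C_0n^2 .
\]
Since also $K_{s,u}(\xi,\xi)\ge0$, we have for every $h\ge 0$
\[
h-K_{s,u}(\xi,\xi)\le\min(u-s,\ 2C_0n^2).
\]
If $\gep(n-1)\ge2$, the first bound gives \eqref{eq:energy}. Otherwise $n<1+2/\gep$, and the second bound gives it with $C_2=\exp(2C_0(1+2/\gep)^2)$. \qed

\subsection{Proof of Proposition \ref{prop:tree}}\label{sub:prop}

Take $A=\max(e^{C_0},\,2\beta^2C_1C_2/\gep)$. For $n=1$ we have $B_{s,t}=0$, and \eqref{A2} gives $\varphi_{s,t}(\xi)=e^{bK_s(x_1,x_1)}\le Ae^{bs}=A\ell_s(\xi)^{-b}$.

Let $n\ge2$ and assume \eqref{eq:tree} for fewer than $n$ particles. A tree with a marked edge is the same thing as a partition $\{S,S'\}$, a tree on each part, and an edge joining the parts. Thus
\[
\sum_{\{S,S'\}}\tau(\xi_S)\tau(\xi_{S'})\sum_{j\in S,\,k\in S'}|x_j-x_k|^{-\gamma}=(n-1)\tau(\xi).
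\]
Inserting the induction hypothesis and \eqref{eq:merge} in \eqref{eq:B}, we obtain for $u\le t$
\[
|B_{u,t}(\xi)|\le\beta^2C_1A^{2n-2}(n-1)e^{-\gep(n-1)u}D_u(\xi)^{-b}\tau(\xi),
\]
which implies \eqref{eq:treeB}. Now apply \eqref{eq:flow} with $v=t$, where $\varphi_{t,t}(\xi)=0$ because $n\ge2$. By \eqref{eq:energy},
\[
|\varphi_{s,t}(\xi)|\le\beta^2C_1C_2A^{2n-2}e^{-\gep(n-1)s}\ell_s(\xi)^{-b}\tau(\xi)\int_s^\infty(n-1)e^{-\gep(n-1)(u-s)/2}\,\dd u .
\]
The integral equals $2/\gep$, so \eqref{eq:tree} holds by the choice of $A$. \qed

\section{Removing the cutoff: Proof of Theorem \ref{th:main}}\label{sec:main}

Fix $s\ge t_0$ so large that $L|\alpha|e^{-\gep s}<1$. Below, $C_s$ denotes deterministic constants that do not depend on $t\ge s$ or on $\xi$. Let
\[
H=\sup_{x\ne y}\frac{|X_s(x)-X_s(y)|}{|x-y|^b}.
\]
The bound on $\partial_x\partial_yQ_u$ gives $\E[(X_s(x)-X_s(y))^2]\le C_s|x-y|^2$. As $b<1$ and $X_s$ is Gaussian, Kolmogorov's continuity theorem shows that $H<\infty$ almost surely. By Fernique's theorem \cite{Fe}, an almost surely finite supremum of the absolute values of countably many centered jointly Gaussian variables has Gaussian tails. Hence $\E[e^{cH}]<\infty$ for every $c$.

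By \eqref{eq:tail}, $\alpha$ lies in the disc of convergence of the series in \eqref{eq:mayer}. Conditioning on $\cF_s$ in \eqref{eq:Z} therefore gives
\begin{equation}\label{eq:R}
\bar\cZ_t(f)=\E\big[fe^{R_{s,t}}\big],\qquad R_{s,t}=\sum_{n\ge1}\frac{\alpha^n}{n!}\int_{\Xi_n}F_t(\xi)\,\dd\xi,
\end{equation}
where, for $\xi\in\Xi_n$,
\[
F_t(\xi)=\varphi_{s,t}(\xi)\cos(\beta X_s(\xi))-\mathbf 1_{\{n<N,\ n\text{ even}\}}\,\varphi_{0,t}(\xi).
\]
By \eqref{eq:pointwise}, $F_t$ converges pointwise as $t\to\infty$. It remains to dominate it.

\smallskip
(a) \emph{The terms $n\ge N$.} Here $|F_t|\le\sup_{t\ge s}|\varphi_{s,t}|$. By \eqref{eq:tail}, the corresponding series of integrals is bounded by a convergent geometric series.

\smallskip
(b) \emph{Charged configurations with $n<N$.} Here $\ell_s(\xi)\ge e^{-s}$ and $\ell_0(\xi)\ge1$, so \eqref{eq:tree} gives $|F_t(\xi)|\le C_s\tau(\xi)$.

\smallskip
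(c) \emph{Neutral configurations with $n<N$.} Here $n$ is even, and \eqref{eq:flow} on the interval $[0,s]$ gives
\[
F_t(\xi)=\varphi_{s,t}(\xi)\Big[\cos(\beta X_s(\xi))-e^{-bK_s(\xi,\xi)}\Big]-\int_0^se^{-bK_u(\xi,\xi)}B_{u,t}(\xi)\,\dd u .
\]
The integral is bounded by $C_s\tau(\xi)$, by \eqref{eq:treeB} and $D_u(\xi)\ge e^{-s}$. By neutrality,
\begin{equation}\label{eq:holder}
|X_s(\xi)|=\Big|\sum_j\lambda_j\big(X_s(x_j)-X_s(x_1)\big)\Big|\le nH\,D(\xi)^b .
\end{equation}
Since $e^{-bK_s(\xi,\xi)}=\E[\cos(\beta X_s(\xi))]$ and $|\cos y-1|\le|y|$, the square bracket is bounded by $n\beta(H+\E[H])D(\xi)^b$. This cancels the factor $\ell_s(\xi)^{-b}=D(\xi)^{-b}$ in \eqref{eq:tree}, so $|F_t(\xi)|\le C_s(1+H)\tau(\xi)$.

\smallskip
As $\tau$ is integrable, dominated convergence shows that $R_{s,t}$ converges almost surely to a real $\cF_s$-measurable variable $R_s$, and that
\begin{equation}\label{eq:Rbound}
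|R_{s,t}|\le C_s(1+H).
\end{equation}
A second application of dominated convergence, in \eqref{eq:R}, gives
\[
\cZ(f)=\lim_{t\to\infty}\bar\cZ_t(f)=\E\big[fe^{R_s}\big],\qquad 0<\cZ(1)<\infty .
\]

Thus, for every large integer $s$, the map $f\mapsto\cZ(f)/\cZ(1)$ defines a probability measure on $\cF_s$, with density $e^{R_s}/\cZ(1)$. We view it as a Borel measure on $C([0,s]\times I)$, which is Polish for locally uniform convergence. These measures are consistent, because the definition of $\cZ(f)$ does not involve $s$. By Kolmogorov's extension theorem, a consistent sequence of Borel probability measures on Polish spaces linked by continuous surjections extends uniquely to the projective limit \cite[Chapter V]{Pa}. Here the projective limit is $(\Omega,\cF_\infty)$, and every element of $\Omega$ is continuous. \qed

\section{The charge distribution: Proof of Theorem \ref{th:charge}}\label{sec:charge}

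Keep $s$ as in Section \ref{sec:main}, and set
\[
G_\theta(\xi)=\cos\big(\beta X_s(\xi)+\theta(\xi)\big)-\cos\big(\beta X_s(\xi)\big),\qquad
\Delta_t(\theta)=\sum_{n\ge1}\frac{\alpha^n}{n!}\int_{\Xi_n}\varphi_{s,t}\,G_\theta\,\dd\xi .
\]
Whenever this series has radius of convergence larger than $|\alpha|$, Lemma \ref{lem:mayer} gives
\begin{equation}\label{eq:ratio}
\Psi_t(\theta)=\E\big[e^{R_{s,t}+\Delta_t(\theta)}\big]\big/\,\E\big[e^{R_{s,t}}\big].
\end{equation}

Let $\theta$ be real, and let $\|\theta\|$ be its H\"older norm of exponent $b/2$, including the supremum norm. Then $|G_\theta|\le2$, which suffices to dominate $\varphi_{s,t}G_\theta$ in cases (a) and (b), and justifies \eqref{eq:ratio}. In case (c), neutrality gives $|\theta(\xi)|\le n\|\theta\|D(\xi)^{b/2}$. Together with \eqref{eq:holder} and the inequality $|\cos(y+w)-\cos y|\le|y|+w^2/2$ for real $y,w$, this yields
\[
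|\varphi_{s,t}(\xi)G_\theta(\xi)|\le C_s\big(H+\|\theta\|^2\big)\tau(\xi).
\]
In particular $|\Delta_t(\theta)|\le C_s(1+H+\|\theta\|^2)$.

Suppose that $t_k\to\infty$ and $\|\theta_k-\theta\|\to0$. By dominated convergence, first in $\xi$ and then in \eqref{eq:ratio}, $\Psi_{t_k}(\theta_k)$ tends to a limit that depends only on $\theta$. Taking $\theta_k=\theta$ proves that $\Psi(\theta)$ exists. Taking $t_k\ge k$ with $|\Psi_{t_k}(\theta_k)-\Psi(\theta_k)|\le1/k$ proves that $\Psi$ is continuous.

Finally, random tempered distributions converge in law if their characteristic functionals converge pointwise on the Schwartz space to a functional that is continuous at $0$ \cite[Theorem 2.3]{BDW}. This applies to $\nu$, because restriction to $I$ maps the Schwartz space continuously into the H\"older space. \qed

\section{Fractional charges: Proof of Theorem \ref{th:corr}}\label{sec:corr}

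The hypothesis allows us to choose $\kappa>\beta^2\max_l|\eta_l|$ with $b+\kappa<1$. We take $\gamma$ in \eqref{eq:gamma} so close to $b$ that $\gamma+\kappa<1$. In this section the constants $C$ do not depend on $n$, $s$ or $t$, and they are uniform for $(z,\eta)$ near the given value.

Let $\rho(x)=1\wedge\min_l|x-z_l|$. The function \eqref{eq:thetat} satisfies
\[
e^{|\theta_t(x)|}\le C\rho(x)^{-\kappa},\qquad|\theta_t'(x)|\le C/\rho(x).
\]
The first bound follows from \eqref{A2}, since the $z_l$ are distinct. The second follows from \eqref{A1} and $\int_0^\infty e^u(1+e^ur)^{-2}\dd u\le1/r$.

For real $y$ and complex $w$ we have $|\cos(y+w)-\cos y|\le e^{|w|}-1\le e^{|w|}(1\wedge|w|)$. Therefore
\[
|G_{\theta_t}(\xi)|\le C^n\big(1\wedge|\theta_t(\xi)|\big)\prod_j\rho(x_j)^{-\kappa}.
\]
Let $\rho_*=\min_j\rho(x_j)$. For neutral $\xi$ we claim that $1\wedge|\theta_t(\xi)|\le Cn(D(\xi)/\rho_*)^b$. This is clear if $D(\xi)>\rho_*/2$. Otherwise $\rho\ge\rho_*/2$ on the convex hull of the $x_j$, and neutrality gives $|\theta_t(\xi)|\le CnD(\xi)/\rho_*$, which proves the claim. For charged $\xi$ we use $\ell_s(\xi)^{-b}\le e^{bs}$ instead. In both cases \eqref{eq:tree} gives
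\begin{equation}\label{eq:Gamma}
|\varphi_{s,t}\,G_{\theta_t}|\le C^ne^{bs-\gep(n-1)s}\,\Gamma,\qquad
\Gamma(\xi)=\tau(\xi)\prod_j\rho(x_j)^{-\kappa}\sum_k\rho(x_k)^{-b}.
\end{equation}

Since $b+\kappa<\gamma+\kappa<1$, we have
\[
\sup_{x\in I}\int_I|x-y|^{-\gamma}\rho(y)^{-\kappa}\mu(\dd y)\le C,\qquad\int_I\rho^{-b-\kappa}\,\dd\mu\le C .
\]
In the term of $\Gamma$ indexed by a tree $T$ and a vertex $k$, root $T$ at $k$ and integrate from the leaves to the root. This gives $\int_{\Xi_n}\Gamma\,\dd\xi\le n!\,C^n$. For $s$ large enough, the series $\Delta_t(\theta_t)$ is thus dominated by a deterministic convergent geometric series, and \eqref{eq:ratio} applies.

Now let $t\to\infty$, and let $(z,\eta)$ tend at the same time to the given value. By \eqref{A1} and \eqref{eq:pointwise}, $\varphi_{s,t}G_{\theta_t}$ converges almost everywhere, to a limit that depends only on that value. For $p>1$ with $p(\gamma+\kappa)<1$, the same integration bounds $\Gamma$ in $L^p(\Xi_n)$ uniformly in $z$. So the functions $\varphi_{s,t}G_{\theta_t}$ are uniformly integrable on each $\Xi_n$, and their integrals converge. Hence $\Delta_t(\theta_t)$ converges and stays bounded. By \eqref{eq:Rbound} and \eqref{eq:ratio}, $\Psi_t(\theta_t)$ converges. As in Section \ref{sec:charge}, this joint convergence gives both the existence and the continuity of the limit. \qed

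\end{document}
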